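\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}\sloppy
\begin{center}
{\Large\bf Growing and undamped quasi-normal modes\\ of the scalar hairy black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study analytically the quasi-normal modes of AdS black holes dressed with a scalar field of mass $\mu$ and non-minimal coupling $0<\xi<3/16$. Numerical work has suggested that these black holes are stable and that their modes are damped at every mass. We prove that both statements fail in general, and we find the exact threshold for spherical modes. If $\mu^2\ge-2\xi\Lambda$, all spherical modes of all the black holes are damped. For every smaller mass, including the massless conformally coupled field, we give explicit black holes with arbitrarily many growing spherical modes. When the mass is increased, zero-frequency modes occur and the damping time is unbounded. Below the threshold, black holes of any radius also have growing non-spherical modes if the scalar field on the horizon is large enough.
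\end{abstract}

\section{Introduction}
The response of a black hole to a small disturbance is governed by its quasi-normal modes (QNMs), with time dependence $e^{-i\omega t}$. A mode is damped if ${\rm Im}\,\omega<0$ and signals an instability if ${\rm Im}\,\omega>0$. In anti-de Sitter (AdS) space-time the damping rates also give the relaxation times of the dual field theory \cite{HH}.

Let us recall what is known about AdS black holes with non-minimally coupled scalar hair. They were found numerically by Winstanley \cite{W03,W05} and extended to higher dimensions in \cite{RW,HW}. In \cite{W03,W05,RW} stability against spherical perturbations was tested by computing the effective potential or the zero mode. Every black hole examined with $0<\xi<3/16$ was stable, and this was attributed to the Breitenlohner--Freedman bound and to the absence of nodes in the scalar field. Master equations for non-spherical perturbations of Einstein-scalar black holes were derived in \cite{JRR}, where the odd-parity sector was shown to be stable.

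The spherical QNMs were computed by Zhidenko \cite{Z}. He found no growing mode, and he observed that the damping rate stays away from zero when the field mass is increased. He also excluded real frequencies (the quasi-resonances of \cite{OS,KZ}) by a flux argument, which applies to $\omega\ne0$. For the Schwarzschild-AdS black hole, very long living modes are known in the limits of small radius \cite{K} and large multipole number \cite{FL}.

Here we settle for which masses the picture of \cite{Z} holds throughout the family of hairy black holes. It holds if and only if $\mu^2\ge-2\xi\Lambda$. Below this value we find two instabilities, one spherical and one non-spherical, and both occur for nodeless hair. We also find undamped modes at finite values of all the parameters. To our knowledge these results are new. No numerical solution is used.

Both instabilities have known relatives, which guided the proofs. At large field the theory approaches gravity with an exponential potential. The spherical instability comes from a region close to a neutral black hole of the type found in \cite{CHM}. Static oscillations about scaling solutions of this kind are familiar from Ricci-flat cones \cite{Bohm,Kol} and from holographic flows on spheres \cite{KKN}. The non-spherical instability comes from a region close to the brane of \cite{CR}. It is of Gregory--Laflamme type \cite{GL}, as expected for a thermodynamically unstable horizon \cite{GM,Buchel}. A test-function proof for the vacuum black string was given in \cite{Coll}.

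Section \ref{basic} describes the black hole and its perturbation equation. Section \ref{calc} contains the four results, and section \ref{disc} compares them with earlier work. Two proofs are placed in the appendices.

\section{Scalar hairy black hole}\label{basic}
The theory is
\begin{equation}
I=\frac12\int d^4x\sqrt{-g}\left[{\cal R}-2\Lambda-(\nabla\phi)^2-\xi{\cal R}\phi^2-\mu^2\phi^2\right].
\end{equation}
As in \cite{Z}, we assume throughout that $\Lambda<0$, $0<\xi<3/16$, $\mu^2\ge0$ and $\Omega\equiv1-\xi\phi^2>0$. Put
$$\bar g_{\mu\nu}=\Omega g_{\mu\nu},\qquad \Phi=\int_0^\phi\frac{\sqrt C}{\Omega}\,d\phi,\qquad C=\Omega+6\xi^2\phi^2 .$$
The Lagrangian becomes $\frac12\bar{\cal R}-\frac12(\bar\nabla\Phi)^2+P(\Phi)$ \cite{W03}, where
\begin{equation}\label{P}
P=|\Lambda|\left(\frac{1-b}{\Omega^2}+\frac b\Omega\right),\qquad b=\frac{\mu^2}{2\xi|\Lambda|}.
\end{equation}
The threshold $\mu^2=-2\xi\Lambda$ is $b=1$. We work with the transformed metric
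\begin{equation}
d\bar s^2=-Ne^{2\delta}dt^2+N^{-1}dr^2+r^2d\Sigma^2,
\end{equation}
where $d\Sigma^2$ is the unit sphere. Thus our $r,N,\delta$ are the barred quantities of \cite{Z}. At the horizon $r=r_h$ we set $N=0$, $\delta=0$ and $\phi=Q$, with $0<Q<\xi^{-1/2}$. The subscript $h$ marks horizon values. We show in appendix A that a regular black hole with $\phi\to0$ at infinity exists if and only if
\begin{equation}\label{exist}
\mu^2(1+\xi Q^2)<-4\xi\Lambda,\qquad\mbox{that is,}\qquad 2(1-b)+b\Omega_h>0 .
\end{equation}
It is unique for each $r_h>0$. We assume (\ref{exist}) from now on. For $b\le1$ it holds automatically.

We need some properties of $P$. Let $\sigma=-(\ln\Omega)_\Phi=2\xi\phi/\sqrt C$. Since $C\ge\min(1,6\xi)$,
\begin{equation}\label{sigma}
1-\tfrac32\sigma^2=\frac\Omega C,\qquad
0<\sigma_\Phi=\frac{2\xi}C\left(1-\tfrac32\sigma^2\right)\le\max\left(2\xi,\tfrac13\right)\left(1-\tfrac32\sigma^2\right).
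\end{equation}
Differentiating (\ref{P}) gives
\begin{equation}\label{gamma}
\gamma\equiv\frac{P_\Phi}P=\rho\sigma,\qquad
\beta\equiv\frac{P_{\Phi\Phi}}P=\rho\sigma_\Phi+(3\rho-2)\sigma^2,\qquad
\rho=2-\frac{b\Omega}{1-b+b\Omega}.
\end{equation}
For $|\phi|\le Q$ there are two cases.
\begin{itemize}
\item If $b\ge1$, then $0<\rho\le1$ and $\gamma^2<2/3$.
\item If $b\le1$, then $1\le\rho\le2$ and $\gamma^2<\gamma_*^2\equiv8/3$. Moreover $\gamma_\Phi=\rho\sigma_\Phi+(\rho-1)(2-\rho)\sigma^2>0$.
\end{itemize}

Let a prime denote $d/ds$, where $s=\ln(r/r_h)$, and define
$$v=-\Phi',\quad p=r^2P,\quad \theta=\frac p{1+p},\quad R=e^{s+\delta},\quad F=RN,\quad h=\frac{F'}F .$$
The static field equations of \cite{W05,Z} are then
\begin{equation}\label{eqs}
R'=\left(1+\tfrac12v^2\right)R,\qquad F'=(1+p)R,\qquad (Fv)'=\theta\gamma F',
\end{equation}
with $R(0)=1$ and $F(0)=0$. It follows that
\begin{equation}\label{mean}
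v(s)=\frac1{F(s)}\int_0^s\theta\gamma\,dF,\qquad v'=h(\theta\gamma-v),\qquad(\ln p)'=2-\gamma v .
\end{equation}
So $v$ is a weighted mean of $\theta\gamma$ over the region between the horizon and $s$. In particular $v^2<8/3$, and $v^2<2/3$ if $b\ge1$. Appendix A also proves the following properties.
\begin{itemize}
\item[(a)] $|\phi|\le Q$, and $\delta$ has a finite limit. The quantities $\Phi$, $v$, $h-3$ and $N/r^2-|\Lambda|/3$ tend to zero exponentially in $s$.
\item[(b)] The function $X=1+p-N(3-v^2/2)$ satisfies $X>-2$ and $X\to-2$ at infinity. Since $h=(1+p)/N$, the inequality says that
\begin{equation}\label{hbound}
\frac1h<\frac{3-2\theta}{3-v^2/2}.
\end{equation}
\item[(c)] If $\xi\le1/6$ or $b\ge1$, the hair is nodeless and monotonic: $\Phi>0$ and $v>0$. If $\xi\le1/6$, then also $v<3\sigma$.
\end{itemize}

A spherical perturbation $e^{-i\omega t}u$ of $\Phi$ obeys \cite{W03,Z}
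\begin{equation}\label{schr}
\frac{d^2\psi}{dr_*^2}+(\omega^2-{\cal U})\psi=0,\qquad
{\cal U}=\frac{Ne^{2\delta}}{r^2}\left[(1+p)(1-q)-N\right].
\end{equation}
Here $\psi=ru$, $dr_*=dr/(Ne^\delta)$, $-\infty<r_*<0$, and
\begin{equation}\label{q}
q=v^2-2\theta\gamma v+\theta\beta=(v-\theta\gamma)^2+\theta(1-\theta)\gamma^2+\theta\gamma_\Phi .
\end{equation}
In terms of $u$, the equation and its energy functional are
\begin{equation}\label{SL}
-(Fu')'-F'qu=\frac{\omega^2r^4}{r_h^2F}\,u,\qquad
E[u]=\int_0^\infty\left(F|u'|^2-F'q|u|^2\right)ds .
\end{equation}

\section{QNMs analysis}\label{calc}
By (a), $q$ tends exponentially to $q_\infty=2\xi(2-b)\in(0,3/4)$. The solutions of (\ref{SL}) therefore behave as $r^{-3/2\pm\nu}$, with $\nu=\sqrt{9/4-3q_\infty}>0$. A QNM is a non-zero solution with $e^{i\omega r_*}\psi$ regular at the horizon and $u=O(r^{-3/2-\nu})$ at infinity. For $\nu\ge1/2$, and so for all $\xi\le1/6$, this is the condition $\psi\to0$ of \cite{Z}. For $\nu<1/2$ both solutions have $\psi\to0$, and we make the usual choice of the faster one.

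The potential $\cal U$ decays exponentially as $r_*\to-\infty$ and equals $(\nu^2-\frac14+o(1))r_*^{-2}$ as $r_*\to0$. By Hardy's inequality, (\ref{schr}) defines a self-adjoint operator with form domain $H^1_0(-\infty,0)$ and essential spectrum $[0,\infty)$. Its eigenfunctions with $\omega^2<0$ are exactly the growing QNMs. Hence growing modes are purely imaginary, and their number is the largest dimension of a space of test functions on which $E<0$.

There are no QNMs with real $\omega\ne0$ \cite{Z}. Indeed, ${\rm Im}(F\bar uu')$ would be constant, zero at infinity and non-zero at the horizon.

\subsection{Damped modes}
{\bf Result 1.} {\it Every spherical QNM has ${\rm Im}\,\omega<0$ in each of the following cases:

(i) $\mu^2\ge-2\xi\Lambda$, for all $Q$ and $r_h$;

(ii) $\xi\le1/6$ and $|\Lambda|r_h^2\ge19$, for all $Q$ and $\mu$.}

\medskip
We use an $S$-deformation \cite{IK} with $S=a-v^2/2$, where $a$ is a constant. Integration by parts, with (\ref{mean}) and (\ref{q}), gives
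\begin{equation}\label{Sdef}
E[u]=\int_0^\infty\left(F|u'+Su|^2+F'J|u|^2\right)ds,\qquad J=S-\frac{S^2}h+\theta(\gamma v-\beta).
\end{equation}
The boundary terms vanish for a growing or zero-frequency QNM, and such a mode has $E\le0$. If $J\ge0$, this forces $u'=-Su$. Then $u\propto e^\delta r^{-a}$, which violates the condition at infinity when $a\le3/2$. So it suffices to find $a\le3/2$ with $J\ge0$.

Put $\tau=v^2/2$. By (\ref{hbound}), $J\ge(1-\theta)J_0+\theta J_1$, where
\begin{equation}
J_0=\frac{(a-\tau)(3-3a+2\tau)}{3-\tau},\qquad
J_1=\frac{(3-a)(a-\tau)}{3-\tau}+\gamma v-\beta .
\end{equation}

In case (i) take $a=1$. By (c), both $v$ and $\gamma$ lie in $[0,\sqrt{2/3}]$. Since $\tau\le1/3$,
\begin{equation}\label{J1}
J_0\ge0,\qquad J_1\ge\tfrac23-\tfrac14v^2+\gamma v-\beta .
\end{equation}
For $0<\rho\le1$ we have $3\rho-2\le\rho^2$ and $\sigma^2\ge\gamma^2$. So (\ref{sigma}) and (\ref{gamma}) give $\beta\le\frac38(1-\frac32\gamma^2)+\gamma^2$, and
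$$J_1\ge\tfrac7{24}-\tfrac14v^2+\gamma v-\tfrac7{16}\gamma^2 .$$
The right side is concave in each variable separately. At the corners of the square $[0,\sqrt{2/3}]^2$ it equals $\frac7{24}$, $\frac18$, $0$ and $\frac12$. Hence $J\ge0$.

In case (ii) we may assume $b<1$. Take $a=3/2$. Since $\tau\le4/3$ and $\xi\le1/6$,
$$J_0\ge-\tfrac34,\qquad
J_1\ge\tfrac34-\tfrac9{40}v^2+\rho\sigma v-\tfrac13\rho-\left(\tfrac52\rho-2\right)\sigma^2 .$$
Here $p\ge|\Lambda|r_h^2\ge19$, so $\theta\ge0.95$. As $\gamma$ decreases outwards, (\ref{mean}) and (c) give $0.95\rho\sigma\le v\le3\sigma$. The bound on $J_1$ is concave in $v$, so we check the two ends. At $v=3\sigma$ it is $\frac34-\frac\rho3+(\frac\rho2-\frac1{40})\sigma^2\ge\frac1{12}$. At $v=0.95\rho\sigma$ it is at least
$$\tfrac34-\tfrac13\rho+\left(0.74\rho^2-\tfrac52\rho+2\right)\sigma^2 .$$
This is linear in $\sigma^2\in[0,\frac23]$, and at least $\frac1{12}$ at $\sigma=0$. At $\sigma^2=\frac23$ it equals $\frac{25}{12}-2\rho+\frac{37}{75}\rho^2$, which decreases on $[1,2]$ to $\frac{17}{300}$. Thus $J_1>0.05$, and $J>0.95\cdot0.05-0.05\cdot0.75>0$. This proves Result 1.

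\subsection{Growing and undamped spherical modes}
{\bf Result 2.} {\it Let $\mu^2<-2\xi\Lambda$ and put
$$A=\frac1{\sqrt{1-b}}\left[\max\left(1,\frac1{6\xi}\right)+\frac b{2(1-b)}\right].$$
For any $Q$, the black hole with $|\Lambda|r_h^2=3\Omega_h^2/(1-b+b\Omega_h)$ has at least
\begin{equation}\label{count}
\left\lfloor\frac1{12}\ln\frac1{1000A(1-\xi Q^2)}\right\rfloor
\end{equation}
growing spherical QNMs. This number tends to infinity as $Q\to\xi^{-1/2}$.}

\medskip
The radius is chosen so that $p_h=3$. If $\gamma$ were equal to $\gamma_*$, equations (\ref{eqs}) would have the exact solution $p=3$, $v=v_*\equiv\frac34\gamma_*=\sqrt{3/2}$, $R=e^{7s/4}$. We show that the true solution stays close to it over a long interval.

Define
$$z=A\Omega_he^s,\qquad \epsilon=1-\gamma/\gamma_*,\qquad m(s)=\max_{[0,s]}|\ln(p/3)| .$$
Let $T$ be the point where $z=10^{-3}$. We may assume $T\ge12$. Consider the largest interval $[0,s_1]\subset[0,T]$ on which $m\le0.1$. By (\ref{P}),
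$$e^{-m}\le\frac p3=e^{2s}\frac P{P_h}\le\frac{e^{2s}\Omega_h^2}{(1-b)\Omega^2},$$
so $A\sqrt{1-b}\,\Omega\le1.1z$ there. In particular $\Omega<1$, so $\Phi$ stays positive. Now $\gamma/\gamma_*=\frac\rho2\sqrt{1-\Omega/C}$, and therefore
$$0\le\epsilon\le\frac\Omega C+1-\frac\rho2\le A\sqrt{1-b}\,\Omega\le1.1z .$$
Since $d\theta/d\ln p\le1/4$, we also have $|\frac43\theta-1|\le m/3$. The functions $m$ and $z$ are non-decreasing and $\gamma_*v_*=2$, so (\ref{mean}) gives
$$\left|\frac v{v_*}-1\right|\le\frac m3+1.1z,\qquad
|(\ln p)'|=2\left|1-(1-\epsilon)\frac v{v_*}\right|\le\frac23m+4.4z .$$
Gronwall's inequality yields $m\le13.2z<0.1$. Hence $s_1=T$, and on $[0,T]$
$$|v/v_*-1|\le5.5z,\qquad\left|\tfrac12v^2-\tfrac34\right|\le8.3z,\qquad\left|\ln R-\tfrac74s\right|\le8.3z .$$
It follows that $F'\le4e^{21.5z}e^{7s/4}$. Also, (\ref{q}) and $\gamma_\Phi>0$ give $F'q\ge R\theta\gamma^2\ge2(1-15z)e^{7s/4}$. Thus
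\begin{equation}
F\le2.34\,e^{7s/4},\qquad F'q\ge1.97\,e^{7s/4}\qquad(0\le s\le T).
\end{equation}

For $1\le j\le\lfloor T/12\rfloor$, let $u_j=e^{-7s/8}\sin(\pi s/12)$ on $[12(j-1),12j]$ and $u_j=0$ elsewhere. Then
$$E[u_j]\le6\left[2.34\left(\frac{\pi^2}{144}+\frac{49}{64}\right)-1.97\right]<6\,(1.96-1.97)<0 .$$
These functions live on non-overlapping intervals, so $E$ is negative definite on their span. This proves Result 2.

Results 1 and 2 show that an unstable black hole is stabilized by increasing the field mass. Its modes must then cross the real axis, and they can do so only at $\omega=0$. The precise statement, proved in appendix B, is as follows.

\medskip\noindent
{\bf Result 3.} {\it Fix $\xi,\Lambda,Q,r_h$ such that there are at least $n\ge1$ growing spherical modes at $\mu=0$. Then $\omega=0$ is a quasi-normal frequency for at least $n$ distinct masses with $0<\mu^2<-2\xi\Lambda$. For $\mu$ just above the largest such mass $\mu_c$, all spherical modes are damped, but the least damping rate tends to zero as $\mu\to\mu_c$.}

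\subsection{Growing non-spherical modes}
Even-parity perturbations with $\ell\ge2$ are described by two master functions ${\bf u}=(u_0,u_2)$. We take their equations from \cite{JRR}, eqs.~(1.1) and (3.12)--(3.14). In the notation of that paper we set $n=2$, $K=\eta=1$, $S=r$, $f=Ne^{2\delta}$, $\zeta=e^\delta$, $V+2\Lambda=-2P$ and drop the gauge field. With $k^2=\ell(\ell+1)$ and $H=k^2+X$, their functions $\cal F$ and $\cal D$ are $-e^{2\delta}X$ and $2e^{2\delta}H$. The system reads
\begin{equation}\label{master}
-(F{\bf u}')'+RW{\bf u}=\frac{\omega^2r^4}{r_h^2F}\,{\bf u},
\end{equation}
where $W$ is the symmetric matrix with entries
\begin{align*}
W_{00}&=k^2-p\beta+\frac{Xv\,[2p\gamma-v(X+2N)]}H+\frac{Nv^2[X^2(v^2-2)+4k^2(k^2-1)]}{2H^2},\\
W_{02}&=\frac{k\sqrt{k^2-2}}{\sqrt2H^2}\left\{2Hp\gamma-Nv\,[X(2-v^2)+4(k^2-1)]\right\},\\
W_{22}&=k^2+\frac{(k^2-2)N(k^2v^2-4X-2k^2-4)-2k^4(1+X)-2(k^2-1)X^2}{H^2}.
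\end{align*}
By (b), $H>4$, so the coefficients are regular.

We allow any reflecting boundary condition at infinity, by which we mean any condition that makes (\ref{master}) self-adjoint. The Schr\"odinger potential for $r{\bf u}$ is $Ne^{2\delta}r^{-2}(W+1+p-N)$. It decays exponentially as $r_*\to-\infty$. By (a) and (b) it equals $r_*^{-2}[{\rm diag}(\nu^2-\frac14,0)+o(1)]$ as $r_*\to0$. As before, the Friedrichs extension has essential spectrum $[0,\infty)$. The deficiency indices are finite, so every self-adjoint extension has the same essential spectrum. A growing mode therefore exists, for every reflecting condition, as soon as
$$E_\ell[{\bf u}]=\int_0^\infty\left(F|{\bf u}'|^2+R\,{\bf u}^TW{\bf u}\right)ds<0$$
for one smooth real $\bf u$ with compact support in $(0,\infty)$.

\medskip\noindent
{\bf Result 4.} {\it Let $\mu^2<-2\xi\Lambda$. Fix any $r_h>0$ and any $0<\kappa_1<\kappa_2<1/6$. For all $Q$ sufficiently close to $\xi^{-1/2}$, every multipole with
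$$\kappa_1\le\frac{\ell(\ell+1)}{r_h^2P_h}\le\kappa_2$$
has a growing even-parity mode, for every reflecting boundary condition. The number of these multipoles grows like $(1-\xi Q^2)^{-1}$.}

\medskip
By compactness it suffices to treat sequences with $\Omega_h\to0$ and $k^2/p_h\to\kappa\in[\kappa_1,\kappa_2]$. All the limits below are uniform on bounded intervals of $s$.

The derivatives $(\ln\Omega)'=\sigma v$ and $(\ln p)'$ are bounded by absolute constants, and $p_h\to\infty$. Hence $\Omega\to0$ and $\theta\to1$. By (\ref{sigma}) and (\ref{gamma}), $\gamma\to\gamma_*$ and $\beta\to\gamma_*^2$. Then (\ref{mean}) gives $v\to\gamma_*$, and so $R\to e^{7s/3}$ and $p/p_h\to e^{-2s/3}$. Integrating (\ref{eqs}), we obtain
$$\frac R{p_h}\,(k^2,\ N,\ p,\ X)\to\left(w,\ F_0,\ 1+\tfrac53F_0,\ 1\right),$$
where $w=\kappa e^{7s/3}$ and $F_0=\frac35(e^{5s/3}-1)$. Substitution in $W$ gives
\begin{equation}
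\frac{RW}{p_h}\to w\,{\bf 1}-Y{\bf e}{\bf e}^T,\qquad
Y=\frac{2w}{1+w}+F_0\frac{w(4-\frac23w)}{(1+w)^2},
\end{equation}
with the constant vector ${\bf e}=(-\gamma_*/\sqrt2,\,1)^T$, $|{\bf e}|^2=7/3$. So, for a fixed function $f$ of compact support,
$$\frac1{p_h}E_\ell\left[\frac{f{\bf e}}{|{\bf e}|}\right]\to E_*[f]=\int_0^\infty\left[F_0f'^2+\left(w-\tfrac73Y\right)f^2\right]ds .$$

The function $f=1/(1+w)$ satisfies $-(F_0f')'=\frac73\left(Y-\frac w{1+w}\right)f$, and $F_0ff'$ vanishes at both ends. For this function
\begin{equation}
E_*[f]=\frac37\int_\kappa^\infty\left[\frac1{(1+w)^2}-\frac7{3(1+w)^3}\right]dw=\frac{6\kappa-1}{14(1+\kappa)^2}<0 .
\end{equation}
It remains to cut $f$ off. At infinity $F_0f^2$ and all terms of the integrand decay exponentially, so a distant cut-off changes $E_*$ arbitrarily little. At the horizon $F_0=O(s)$, so a cut-off linear in $\ln s$ on $[\varepsilon^2,\varepsilon]$ changes $E_*$ by $O(1/|\ln\varepsilon|)$. After smoothing we have one compactly supported $f$ with $E_*[f]<0$. Hence $E_\ell<0$ far enough along the sequence. This proves Result 4.

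\section{Discussion}\label{disc}
Results 1(i) and 2 give a sharp statement: {\it all hairy black holes of the theory are mode stable against spherical perturbations if and only if $\mu^2\ge-2\xi\Lambda$.} The threshold is the mass at which the term $\Omega^{-2}$ in (\ref{P}) changes sign. It is a property of the strong-field region, which the Breitenlohner--Freedman bound does not probe.

The massless conformally coupled field of \cite{W03,RW} lies below the threshold. In this case $A=1$, and (\ref{count}) shows that the black hole with
$$\xi=\tfrac16,\qquad\mu=0,\qquad Q^2=6\,(1-10^{-9}),\qquad r_h=10^{-9}\sqrt{3/|\Lambda|}$$
is unstable, although its hair is nodeless and monotonic. We have not tried to optimize these numbers. If the mass is increased at these values of $\xi$, $Q$ and $r_h$, then by Result 3 the imaginary part of a frequency does vanish. The infinitely long living mode is static, which is why it escapes the flux argument of \cite{Z}.

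There is no conflict with the frequencies computed in \cite{Z}, which lie far from this corner of the parameter space. In fact (\ref{J1}) proves spherical mode stability for the main family considered there, $\xi=0.1$ and $Q=1$, at every $\Lambda$ and every admissible $\mu$. In that family $\sigma^2\le\frac1{24}$, $\sigma_\Phi\le\frac5{24}$, $v^2\le\frac16$ and $\beta\le\frac7{12}$, so $J_1\ge\frac1{24}$.

The non-spherical instability needs no tuning of the radius. For $\xi\le1/6$ and $|\Lambda|r_h^2\ge19$, Results 1(ii) and 4 give unstable black holes all of whose spherical modes are damped. Spherical perturbations alone therefore cannot decide stability in this theory.

We have not determined the growth rates or the end points of the instabilities. Stability of the even-parity modes with $\ell\ge1$ for $\mu^2\ge-2\xi\Lambda$ also remains open.

\section*{Appendix A: Black hole existence proof}
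Suppose $P_h>0$. A continuous function $v$ on $[0,s_0]$ determines $\Phi$, $R$ and $F$ by integration. The first formula in (\ref{mean}) then defines a map on bounded sets of such functions, with Lipschitz constant $O(s_0)$. For small $s_0$ its fixed point is the unique regular local solution, and it depends continuously on the parameters.

For $\Phi>0$ the sign of $P_\Phi$ is that of $2(1-b)+b\Omega$. If this is zero at the horizon, then $P_h>0$ and $\Phi$ is constant by uniqueness. If it is negative, it stays negative at larger $\Phi$, and $(Fv)'=Rr^2P_\Phi$ shows that $\Phi$ increases outwards. So (\ref{exist}) is necessary.

Now assume (\ref{exist}). We use a monotonic function of the kind introduced by Sudarsky \cite{Sud}:
\begin{equation}\label{lyap}
{\cal E}=P+\frac{Nv^2}{2r^2},\qquad
{\cal E}'=-\frac{v^2}{2r^2}\left[1+p+N\left(3+\tfrac12v^2\right)\right]\le-\tfrac12Pv^2 .
\end{equation}
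The potential $P$ is even and strictly increasing from $\Phi=0$ to slightly beyond $\Phi_h$. Hence $|\Phi|\le\Phi_h$ and $P\ge|\Lambda|$. By (\ref{mean}) $v$ is bounded, and by (\ref{eqs}) $F>0$. The solution therefore exists for all $s>0$. Since $\Omega\ge\Omega_h$, the original metric $g$ is regular too.

By (\ref{lyap}), $\delta=\frac12\int v^2ds$ converges. So $e^{-3s}F'$ lies between positive constants, and $h$, $v'$ and $N/r^2$ are bounded at large $s$. A square integrable function with bounded derivative tends to zero, so $v\to0$. Since $\cal E$ converges, so does $P$, and $\Phi$ has a limit $\Phi_\infty$. Formula (\ref{mean}) gives $v\to\gamma(\Phi_\infty)$, whence $\Phi_\infty=0$. Then $h\to3$ and $N/r^2\to|\Lambda|/3$. The coefficients of
$$\Phi''+h\Phi'+h\theta(\gamma/\Phi)\,\Phi=0$$
tend to the positive constants $3$ and $6\xi(2-b)$. So $\Phi$ and $v$ decay exponentially, and (a) follows from (\ref{eqs}).

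For (b), equations (\ref{eqs}) give the identity $[R(X+2)]'=Rv^2$. At the horizon $X+2=3+p_h>0$, so $X+2>0$ everywhere. Since $v\to0$ and $R'\ge R$, we also get $X+2\to0$.

For (c), put $B=3\sigma$ if $\xi\le1/6$, and $B=\frac32\sigma$ if $b\ge1$. In either case (\ref{sigma}) and (\ref{gamma}) give $0<\gamma\le\frac23B$ and $B_\Phi\le1-B^2/6$ for $0<\Phi\le\Phi_h$. At the horizon $v=\theta\gamma<B$. At a first point where $v=B>0$ we would have, by (\ref{hbound}),
$$(B-v)'=-BB_\Phi+h(B-\theta\gamma)\ge\frac B3\left[h(3-2\theta)-\left(3-\tfrac12v^2\right)\right]>0,$$
which is impossible. Thus $0<v<B\le\Phi$ as long as $\Phi>0$. This gives $\Phi\ge\Phi_he^{-s}$, so $\Phi$ never vanishes.

\section*{Appendix B: Undamped mode existence proof}
Let $b$ vary in $[0,1]$, where (\ref{exist}) always holds. We first show that $\ln F'-3s$ and $q$ are continuous in $b$, uniformly in $s\ge0$. On bounded intervals this follows from appendix A. At infinity $\cal E$ decreases to $|\Lambda|$, uniformly in $b$ by Dini's theorem. Since ${\cal E}\ge P\ge|\Lambda|/\Omega$, we get $\Phi\to0$ uniformly. By (\ref{lyap}) $\delta$ converges uniformly, and by (\ref{mean}) $v\to0$ uniformly. So $q$ and $\ln F'-3s=\delta+\ln(r_h^2P+e^{-2s})$ converge uniformly, and the claim follows.

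Consider the space of functions with $\int(F|u'|^2+F'|u|^2)ds<\infty$, which does not depend on $b$. Let $\lambda_1(b)\le\lambda_2(b)\le\dots$ be the min-max values of $E[u]/\int F'|u|^2ds$ on it. They are continuous in $b$ by the claim just proved.

Near $s=0$ we have $F\sim(1+p_h)s$, as for the radial Laplacian at the centre of a disc, so this end contributes no essential spectrum. At infinity $F\sim{\rm const}\cdot e^{3s}$ and $h\to3$, so the essential spectrum starts at $\frac34-q_\infty>0$. Hence a vanishing $\lambda_j$ is an eigenvalue, and its eigenfunction solves (\ref{SL}) with $\omega=0$. Finiteness of the norm excludes exactly the logarithmic solution at the horizon and the slow solution at infinity. So $\omega=0$ is a quasi-normal frequency if and only if some $\lambda_j$ vanishes, and this eigenvalue is simple.

By assumption $\lambda_j(0)<0$ for $j\le n$. By (\ref{Sdef}) and Result 1(i), $\lambda_j(1)>0$. Each of $\lambda_1,\dots,\lambda_n$ therefore vanishes at some $b_j\in(0,1)$, and simplicity makes the $b_j$ distinct.

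Let $b_c$ be the largest zero of $\lambda_1$. For $b_c<b\le1$ we have $\lambda_1>0$, so all spherical modes are damped. Let $D(\omega,b)$ be the Wronskian of the ingoing solution and the fast decaying solution. It is analytic in $\omega$ near zero and jointly continuous in $(\omega,b)$. For the ingoing solution this follows from its Volterra equation, because $\cal U$ decays exponentially. For the decaying solution, normalized at a large fixed $s$, it follows from the Riccati equation for $u'/u$. That equation is solved from infinity by contraction, because its coefficients converge uniformly and $\nu$ is bounded away from zero.

Now $D(0,b_c)=0$, while $D(\omega,b_c)\ne0$ for real $\omega\ne0$. By Hurwitz's theorem there is a quasi-normal frequency $\omega(b)\to0$ as $b\to b_c$. This proves Result 3.

\end{document}
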